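# Complete tree-level Yukawa couplings and analytic classification of exophobic Pati–Salam heterotic superstring vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree-level top quark mass term is a standard selection criterion for $Z_2\times Z_2$ free fermionic heterotic vacua. In its known form, the criterion tests for one coupling at a preassigned triple of fixed points. We show that, in the symmetric class, all twisted spinorial–spinorial–vectorial couplings are the solutions of three linear systems in the generalised GSO phases. A twisted Higgs bidoublet gives equal masses to 0, 1, 2 or 4 generations, and we find the condition for exactly one. The fraction of Pati–Salam configurations with a top coupling lies between $4/319$ and $3/64$, far above the quoted $10^{-4}$. We then study the exophobic three-generation vacua without a computer scan. They have an odd number of bidoublets and at most two vector-like pairs of each handedness. The minimal ones realise exactly 28 Yukawa patterns, of which 22 contain a top coupling and 14 have a mass matrix of rank one.

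## 1 Introduction

The free fermionic formulation of the heterotic superstring [2] provides many three-generation vacua with a gauge group embeddable in $SO(10)$. For a fixed basis, the massless spectrum follows from linear equations in the generalised GSO (GGSO) phases [3, 4], so large classes can be scanned. The spectrum alone does not decide viability. Explicit superpotentials of Pati–Salam (PS) models show that the top quark mass term may be absent, or shared by two generations [5].

Rizos [1] expressed the presence of one such term as fourteen conditions on the phases, met by about one configuration in $10^4$. His scan found about $10^7$ exophobic three-generation PS vacua. About $10^6$ of them are minimal and fall into four categories of spectra, and he asked whether the vacua within a category really differ. The criterion has since been used in genetic searches [6] and in other classes of vacua [7]. Asymmetric constructions obtain the coupling from an untwisted Higgs field instead [8]. To our knowledge, neither the full set of couplings nor the Yukawa sectors of the minimal vacua have been determined in terms of the phases.

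We use the symmetric basis of [3]:

$$
\begin{aligned}
&\mathbb 1,\qquad S=\{\psi^\mu,\chi^{1\dots6}\},\qquad e_i=\{y^i,\omega^i|\bar y^i,\bar\omega^i\},\quad i=1,\dots,6,\\
&b_1=\{\chi^{34},\chi^{56},y^{34},y^{56}|\bar y^{34},\bar y^{56},\bar\eta^1,\bar\psi^{1\dots5}\},\\
&b_2=\{\chi^{12},\chi^{56},y^{12},y^{56}|\bar y^{12},\bar y^{56},\bar\eta^2,\bar\psi^{1\dots5}\},\\
&z_1=\{\bar\phi^{1\dots4}\},\qquad z_2=\{\bar\phi^{5\dots8}\}.
\end{aligned}\tag{1.1}
$$

PS models contain in addition $\alpha=\{\bar\psi^{45},\bar\phi^{12}\}$. We set $x=\{\bar\eta^{123},\bar\psi^{1\dots5}\}$ and $b_3=b_1+b_2+x$. The letters $I,J,K$ denote a permutation of $1,2,3$. Over $\mathbb F_2$ we define

$$E_I=\langle e_{2I-1},e_{2I}\rangle,\quad E=E_1\oplus E_2\oplus E_3,\quad P_I=E_J\oplus E_K,\quad Z=\langle z_1,z_2\rangle .$$

The $E_I$ component of $f\in E$ is $f_I$. We also put $m_I=e_{2I-1}+e_{2I}$ and $m=m_1+m_2+m_3$.

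It suffices to consider the scalars of the chiral multiplets, whose sectors $\xi$ do not contain $\psi^\mu$. Write $c\left[{\xi\atop v}\right]=(-1)^{(\xi|v)}$, with all phase relations understood mod 2. The GGSO projection sets the fermion number of $v$ in sector $\xi$ equal to $(\xi|v)$, which is linear in $v$. For $v$ without $\psi^\mu$, modular invariance [2] gives

$$
\begin{gathered}
(\xi|v)+(v|\xi)=\tfrac12\,\xi\cdot v,\qquad (\xi|\xi+\mathbb 1)=1+\tfrac14\,\xi\cdot\xi,\\
(\xi+\xi'|v)=(\xi|v)+(\xi'|v)+(\xi\cap\xi')\cdot v .
\end{gathered}\tag{1.2}
$$

The dot counts common complex fermions, left minus right. The last term is even for $v\in E+Z+\langle\alpha\rangle$. On this space the functions $\mu_I=(b_I|\,\cdot\,)$ therefore obey $\mu_1+\mu_2+\mu_3=(x|\,\cdot\,)$.

Supersymmetry fixes $(v|S)=1$ for $v=e_i,z_a,\alpha$. Since $\mathbb 1=S+m+x+z_1+z_2$, eq. (1.2) implies

$$(g|g+m+x+z_1+z_2)=0\quad(g\in E),\qquad (z_1|m+x+z_2)=(z_2|m+x+z_1)=1.\tag{1.3}$$

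We write $u\perp V$ when $(u|v)=0$ for all $v\in V$. The fixed points of plane $I$ that carry a spinorial or a vectorial multiplet are, respectively [3, 4],

$$X_I=\{f\in P_I:\ b_I+f\perp E_I+Z\},\qquad Y_I=\{f\in P_I:\ b_I+x+f\perp E_I+Z\}.\tag{1.4}$$

The two kernels of the $4\times4$ pairing between $P_I$ and $E_I+Z$,

$$N_I=\{f\in P_I:f\perp E_I+Z\},\qquad G_I=\{u\in E_I+Z:u\perp P_I\},$$

have a common dimension $d_I$. The set $X_I$ is a coset of $N_I$ if $\mu_I$ vanishes on $G_I$, and is empty otherwise. The same holds for $Y_I$, with $\mu_I+(x|\,\cdot\,)$ in place of $\mu_I$.

In PS models, $(b_I+f|\alpha)$ decides the *handedness* of a spinorial, that is, whether it is a doublet of $SU(2)_L$ or of $SU(2)_R$. A vectorial is a bidoublet $h=(\mathbf1,\mathbf2,\mathbf2)$ if $(b_I+x+f|\alpha)=1$, and a sextet $D=(\mathbf6,\mathbf1,\mathbf1)$ otherwise.

In section 2 we derive the couplings and their frequency. In section 3 we apply them to exophobic PS vacua. Section 4 contains our conclusions.

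## 2 Tree-level Yukawa couplings

Cubic couplings factorise into free-field correlators. The $\chi$ charges allow two spinorials to couple to a vectorial in only two ways [9]. The first involves an untwisted vectorial and the square of one spinorial, and gives no top mass [1]. The second involves three different twisted planes, and is the case we solve.

Take spinorials from planes $I,J$ and a vectorial from plane $K$. Each internal direction is twisted for exactly two of the three states. The Ising correlators [10]

$$\langle\sigma_\pm\rangle=\langle\sigma_+\sigma_-\rangle=0,\qquad\langle\sigma_+\sigma_+\rangle=\langle\sigma_-\sigma_-\rangle=1$$

require these two states to contain the same pair, $y^i\bar y^i$ or $\omega^i\bar\omega^i$. Hence there is a single $f\in E$ such that the three sectors are

$$\xi_I=b_I+f_J+f_K,\qquad \xi_J=b_J+f_I+f_K,\qquad \xi_K=\xi_I+\xi_J .$$

This is the selection rule found in [1], the analogue of the space group rule of orbifolds [11]. The three states are present if and only if

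$$\xi_I\perp E_I+Z,\qquad \xi_J\perp E_J+Z,\qquad \xi_K\perp E_K .\tag{2.1}$$

The condition $\xi_K\perp Z$ follows by addition. These are ten linear equations for the six components of $f$. We now show that every solution gives a non-zero coupling.

The Ising signs match automatically. For $e_i\in E_K$ they are $(\xi_I|e_i)$ and $(\xi_J|e_i)$, whose sum is $(\xi_K|e_i)=0$. The other directions are treated in the same way.

Next consider the $SO(10)$ chirality $C_I(f)$ of the state at $f\in X_I$, equal to 0 for $\mathbf{16}$ and 1 for $\overline{\mathbf{16}}$. The vector $b_J+f_K+m_K$ meets $b_I+f$ only in $\bar\psi^{1\dots5}$ and the complex fermion $\chi^{2K-1,2K}$. For the scalar of a left-chiral multiplet, the charge of the latter is fixed by the world-sheet $R$-charge and is the same in planes $I$ and $J$ [9]. Thus

$$C_I(f)=(b_I+f\,|\,b_J+f_K+m_K)+\text{const},\tag{2.2}$$

and the same constant appears when $I$ and $J$ are exchanged.

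Let $\xi=b_I+f$ and $\xi'=b_J+f'$, with $f\in X_I$ and $f'\in X_J$. We have $\xi\perp E_I$ and $\xi'\perp E_J$. Also $(\xi|\xi')=(\xi'|\xi)$, because $\xi\cdot\xi'=-4$. It follows that

$$C_I(f)+C_J(f')=(\xi+\xi'\,|\,f_K+f'_K+m_K).\tag{2.3}$$

The right-hand side vanishes on solutions of (2.1), so the two spinorials have equal chirality.

It remains to check the $U(1)^3$ charges. Take $(I,J,K)=(1,2,3)$ and $v=\xi_2+x$. The vector $v+m_3$ meets $\xi_1$ in $\{\chi^{56},\bar\eta^1\}$, and $v+m_1$ meets $\xi_3$ in $\{\chi^{12},\bar\eta^1\}$. From (1.2) and (2.1),

$$(\xi_1|v)+(\xi_3|v)=(\xi_2|v)+1,\qquad (\xi_2|v)=(\xi_2|\mathbb 1+x)=(\xi_2|S+m_1+m_3).$$

Using $(\xi_1|m_1)=(\xi_3|m_3)=0$, we obtain

$$(\xi_1|v+m_3)+(\xi_3|v+m_1)=(\xi_2|S)+1 .\tag{2.4}$$

The phase $(\xi_2|S)$ is the sum of the $\chi^{12}$ and $\chi^{56}$ fermion numbers, so it cancels the $\chi$ contributions on the left. The two $\bar\eta^1$ charges are therefore opposite. The same argument applies to $\bar\eta^2$, and no state is charged under $\bar\eta^3$.

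Every factor of the correlator is now non-zero, and its modulus does not depend on $f$. Hence **the twisted couplings $\mathbf{16}\,\mathbf{16}\,\mathbf{10}$ and $\overline{\mathbf{16}}\,\overline{\mathbf{16}}\,\mathbf{10}$ with the vectorial in plane $K$ correspond one-to-one to the solutions of (2.1), and all have the same modulus.** Further basis vectors made of gauge fermions remove components of these multiplets, without changing the correlators of those that remain.

In PS models the vectorial is a bidoublet when

$$(\xi_K|\alpha)=1,\tag{2.5}$$

and the two spinorials then have opposite handedness. A coupling $F_L\bar F_Rh$, with $F_L=(\mathbf4,\mathbf2,\mathbf1)$ and $\bar F_R=(\bar{\mathbf4},\mathbf1,\mathbf2)$, is thus a solution of (2.1) and (2.5) with $C=0$.

For $K=3$ and $f=0$, eq. (2.1) reduces to the first ten conditions of [1]. That work adds two more from $U(1)$ invariance:

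$$(b_1|m_2+m_3)=(b_2|m_1+m_3)=0 .$$

By (2.4) they are not needed. They are sign conventions: the reflection $\bar y^3\to-\bar y^3$ maps a model to an isomorphic one and flips $(b_1|e_3)$, while $\bar y^1\to-\bar y^1$ flips $(b_2|e_1)$. The version of the criterion used in [6] also has two conditions fewer than [1].

We can now find the mass matrices. For every $K$, the homogeneous system associated with (2.1) has the same solution space,

$$R=\{f\in E:\ f_J+f_K\in N_I\ \text{ for each } I\}.\tag{2.6}$$

Fixing a bidoublet in plane $K$ fixes $f_I$ and $f_J$. The remaining component $f_K$, if a solution exists, ranges over a coset of

$$R\cap E_K=\{g\in E_K:\ g\perp P_K+Z\}.$$

Different values of $f_K$ give different spinorials in both planes, so no spinorial occurs twice. By (2.3) and (1.3), a shift by $g$ changes the chirality by $(g|g+m_K)=(x|g)$. Hence **a bidoublet of plane $K$ with at least one coupling $F_L\bar F_Rh$ has a mass matrix with exactly**

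$$r_K=\#\{g\in E_K:\ g\perp P_K+Z+\langle x\rangle\}\in\{1,2,4\}\tag{2.7}$$

**non-zero singular values, all equal.** It makes exactly one generation heavy if and only if the $2\times7$ matrix of phases between $E_K$ and $P_K+Z+\langle x\rangle$ has rank two.

Finally, choose the phases not fixed by supersymmetry uniformly at random, and condition on those among the $e_i$ and $z_a$. This determines $R$. For given $K$ and $f$, each of the twelve conditions (2.1), (2.5) and $C=0$ involves a new independent phase of $b_1$ or $b_2$. They therefore hold with probability $2^{-12}$. The mean number of couplings $F_L\bar F_Rh$ is then $3\cdot2^6\cdot2^{-12}=3/64$, which bounds from above the probability $p_t$ of having one.

For a lower bound, keep only $K=3$. The number of such couplings has conditional mean $2^{-6}$ and never exceeds $|R|$. By convexity,

$$p_t\ge2^{-6}\langle|R|^{-1}\rangle\ge2^{-6}/\langle|R|\rangle .$$

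Each of the 9 vectors with one non-zero component $f_I$ lies in $R$ under six independent conditions. Each of the other 54 non-zero vectors needs nine. Four come from $Z$, and five from the six equations $f_J+f_K\perp E_I$, which obey the one relation $\sum_I(f_J+f_K|f_I)=0$. Thus $\langle|R|\rangle=1+9/2^6+54/2^9=319/256$, and

$$\frac4{319}\le p_t\le\frac3{64}.\tag{2.8}$$

The fraction $2^{-14}$ of [1] measures the subset in which the coupling has been moved to a chosen position and sign convention. This is a valid way to shorten a scan, but the coupling itself is more than 200 times as frequent.

## 3 Classification of exophobic Pati–Salam vacua

As in [1, 4], we count twisted states and exclude gauge enhancement. Define the net numbers

$$n_L=\#(\mathbf4,\mathbf2,\mathbf1)-\#(\bar{\mathbf4},\mathbf2,\mathbf1),\qquad n_R=\#(\bar{\mathbf4},\mathbf1,\mathbf2)-\#(\mathbf4,\mathbf1,\mathbf2).$$

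We require $n_L=n_R=3$. The numbers of $(\bar{\mathbf4},\mathbf2,\mathbf1)$, $(\mathbf4,\mathbf1,\mathbf2)$, $h$ and $D$ are $k_L$, $k_R$, $n_h$ and $n_6$. A model is *exophobic* if it has no massless fractional charges, and *minimal* if in addition $(k_L,k_R)=(0,1)$. We abbreviate $a(u)=(\alpha|u)$.

Twisted fractional charges arise in the sectors $b_I+f+w$ below [4]. Such a sector survives exactly when it is orthogonal to the listed vectors, which are disjoint from it. Its complement is also disjoint, but gives no condition, by (1.2). Overlapping vectors only select components.

| $w$ | states | disjoint vectors |
|---|---|---|
| $x+\alpha,\ x+\alpha+z_1$ | doublets | $E_I+\langle z_2\rangle$ |
| $\alpha$ | quartets | $E_I+\langle z_2,\alpha+z_1\rangle$ |
| $\alpha+z_1$ | quartets | $E_I+\langle z_2,\alpha\rangle$ |

A surviving $f$ exists if and only if $\mu_I+(w|\,\cdot\,)$ vanishes on those listed vectors that are orthogonal to $P_I$. Introduce

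$$L_I=\{u\in G_I\cap(E_I+\langle z_2\rangle):\ (z_1|u)=0\}.$$

The two values of $w$ for doublets differ by $z_1$. Both are therefore absent if and only if

$$\mu_I+a+(x|\,\cdot\,)\ne0\quad\text{on }L_I .\tag{3.1}$$

In the same way, quartets are absent if

$$\mu_I+a\ne0\quad\text{on }L_I .\tag{3.2}$$

Condition (3.2) is also necessary when $a\neq0$ on $N_I$. In that case no element of $\alpha+E_I+Z$ is orthogonal to $P_I$.

In an exophobic model (3.1) gives $L_I\ne0$, so $d_I\ge1$. A plane contributes an odd number to $n_L$ exactly when $X_I\neq\emptyset$, $d_I=1$ and $a\ne0$ on $N_I$. We call such a plane *odd*, and may assume that plane 1 is odd. Then $G_1=L_1=\langle u_1\rangle$, and (3.1) and (3.2) give

$$\mu_1(u_1)=(x|u_1)=0,\qquad a(u_1)=1.\tag{3.3}$$

The same two conditions give $(x|G_I)=0$ whenever $d_I=1$ and $a\neq 0$ on $N_I$. In that situation $X_I$ and $Y_I$ are empty or non-empty together. The odd planes are therefore also the planes with an odd number of bidoublets and of sextets, so $n_h$ and $n_6$ are odd.

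We shall also use the following fact:

$$\text{no non-zero element of } Z \text{ is orthogonal to } E.\tag{3.4}$$

Such an element would lie in $G_1$, and so equal $u_1=z_2$. Then $(z_2|m+x+z_1)=0$, contrary to (1.3).

We now relate the three planes. Write $z=(z_2|\,\cdot\,)$, and assign to $u=g+\zeta z_2\in L_I$, with $g\in E_I$, the *type*

$$\tau(u)=(\zeta,z(g))\in\mathbb F_2^2 .$$

For $u\in L_J$ and $u'\in L_K$, orthogonality gives $(g|g')=\zeta z(g')=\zeta'z(g)$. Hence non-zero types in different planes are equal.

If $\tau(u)=\tau(u')$, then $\nu=u+u'=g+g'$ belongs to $N_I$. Here one of the two vectors may be zero. We claim that for all $f\in X_I$,

$$C_I(f+\nu)+C_I(f)=\mu_J(u)+\mu_K(u')+\begin{cases}0,&\tau(u)=0,\\1,&\tau(u)\ne0.\end{cases}\tag{3.5}$$

Indeed, by (2.2) the left-hand side is

$$
\begin{aligned}
&(\nu|b_J+f_K+m_K)+(b_I+f+\nu|g')\\
&\qquad=\mu_J(g)+\mu_K(g')+(g'|g'+m_K+x)+\zeta\,z(f+m_K+g').
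\end{aligned}
$$

By (1.3), the third term equals $\zeta z(m_I+m_J+z_1)+z(g')$. Using $z(f)=\mu_I(z_2)$, the total becomes

$$\mu_J(u)+\mu_K(u')+z(g')+\zeta\,[\,z(m+x+z_1)+z(g')\,].$$

Since $z(m+x+z_1)=1$, this is (3.5).

The linear map

$$L_2\oplus L_3\to\mathbb F_2^3,\qquad (u,u')\mapsto\big(\tau(u)+\tau(u'),\ a(u+u')\big)\tag{3.6}$$

is injective. An element of its kernel gives $u+u'\in N_1$ with $a=0$, so $u=u'\in\langle z_2\rangle$. By (3.4), $u=u'=0$.

If all three planes were odd, each $u_I$ would have $a(u_I)=1$. Injectivity, applied to each plane, would make the three types pairwise distinct. This is impossible, because only one non-zero type can occur. Plane 1 is therefore the only odd plane.

A shift $\nu\in N_I$ with $a(\nu)=1$ that preserves $C_I$ arranges the states of plane $I$ into complete families and antifamilies. We then call the plane *paired*. If such a shift reverses $C_I$, the plane contributes opposite amounts to $n_L$ and $n_R$. If a shift with $a(\nu)=0$ reverses $C_I$, the plane contributes to neither.

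Suppose first that $\tau(u_1)=0$. Then $u_1\in N_2\cap N_3$ pairs planes 2 and 3, by (3.3) and (3.5). The condition $n_L=n_R$ forces plane 1 to be paired too, so $k_L=k_R$.

Suppose instead that $\tau(u_1)=\tau\ne0$. The image of (3.6) then lies in a two-dimensional space, so $L_2=\langle u_2\rangle$ and $L_3=\langle u_3\rangle$. Up to exchanging planes 2 and 3, there are three cases. The table also lists a non-zero $\nu_I\in N_I$ for each plane.

| case | $(\tau(u_2),a(u_2))$ | $(\tau(u_3),a(u_3))$ | $\nu_1$ | $\nu_2$ | $\nu_3$ |
|---|---|---|---|---|---|
| (a) | $(0,1)$ | $(\tau,0)$ | $u_2$ | $u_1+u_3$ | $u_2$ |
| (b) | $(\tau,0)$ | $(\tau,1)$ | $u_2+u_3$ | $u_1+u_3$ | $u_1+u_2$ |
| (c) | $(0,1)$ | $(\tau,1)$ | $u_2$ | $u_1+u_3$ | $u_2$ |

In case (a), every $\nu_I$ has $a=1$, so (3.2) gives $\mu_2(u_2)=0$ and $\mu_3(u_3)=1$. Plane 3 has no spinorials, and planes 1 and 2 are paired.

In cases (b) and (c), $a(\nu_3)=1$, so (3.2) gives $\mu_3(u_3)=0$. The shift $\nu_2$ has $a=0$ and reverses chirality, so plane 2 is non-chiral. By (3.5), the shifts $\nu_1$ and $\nu_3$ change chirality by the same amount. They must preserve it, since otherwise $n_L=-n_R$. In case (b) this means $\mu_2(u_2)=1$, and plane 2 has no spinorials. In case (c) it means $\mu_2(u_2)=0$.

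Thus $k_L\neq k_R$ is possible only in case (c). To bound these numbers we need three facts about the $d_I$.

First, $d_2,d_3\le3$. Suppose $d_3=4$, so that $E_3+Z\perp E_1+E_2$. By (3.4), the pairing $(Z|E_3)$ is invertible. The matrices of planes 1 and 2 are then both block diagonal, with blocks $(E_1|E_2)$ and $(Z|E_3)$. Hence $d_2=1$, $N_2=\langle u_1\rangle$ and $G_2=N_1$. Since $a=1$ on the generators of $N_1$ and $N_2$, eq. (3.2) gives $\mu_2=0$ on $G_2$. Plane 2 would then be odd, a contradiction.

Second, $d_2+d_3\le5$. The sum map $N_1\oplus N_2\oplus N_3\to E$ has kernel isomorphic to $R$. Its image is orthogonal to $Z$, so has dimension at most four by (3.4). Moreover $\dim R\le2$, because $R\cap E_1\subset L_1$ and $R/(R\cap E_1)$ embeds in $N_1$.

Third, $d_2=1$ in case (c). There $d_3\ge2$, since plane 3 would otherwise be odd. Let $\delta_I$ be the $3\times3$ determinant of the pairing of plane $I$ after dividing out the null vectors $u_I$ and $\nu_I$. Then $\delta_I=1$ exactly when $d_I=1$, so it suffices to prove

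$$\delta_1+\delta_2+\delta_3=0.\tag{3.7}$$

Write $y=(z_1|\,\cdot\,)$, and choose $w_2\in E_2$ independent of $u_2$.

If $\zeta=0$ for the type $\tau$, complete $u_1,u_3$ to bases of $E_1,E_3$ by vectors $w_1,w_3$ with $z(w_1)=z(w_3)=0$. Each determinant has a column $u_1$ or $u_3$ whose only non-zero entry is in row $z_2$. Hence

$$\delta_I=(w_I|w_J)\,y(w_K)+(w_I|w_K)\,y(w_J),$$

and (3.7) follows.

If $\zeta=1$, the rows of $\delta_1$ can be taken as $e_1,e_2,z_1$, and those of $\delta_3$ as $e_5,e_6,z_1$. On $E_1\oplus E_3$, define $\eta=(w_2|\,\cdot\,)$ and the two-form $\Omega(f,f')=(f_1|f'_3)+(f'_1|f_3)$. Expand both determinants along row $z_1$ and column $w_2$. The terms containing $y(w_2)$ cancel in the sum, leaving

$$\eta\wedge y\wedge\Omega=(\delta_1+\delta_3)\,\mathrm{vol}.$$

Now $\eta(\nu_2)=y(\nu_2)=0$ and $\Omega(\nu_2,\cdot\,)=z$. Contracting with $\nu_2$ shows that $\eta,y,z$ are independent exactly when $\delta_1+\delta_3=1$. These are the rows of $\delta_2$, which proves (3.7).

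A paired plane holds at most $2^{d_I-1}$ families and antifamilies. Outside case (c), the total is therefore at most $1+2+4=7$, giving $k_L=k_R\le2$. In case (c), planes 1 and 3 hold three or five of them, and plane 2 holds one vector-like pair. We conclude that **every exophobic three-generation vacuum has odd $n_h$ and $n_6$, and satisfies**

$$k_L,k_R\le2,\qquad |k_L-k_R|\le1 .\tag{3.8}$$

In particular, the requirement $n_h\ge1$ imposed in scans is automatic.

We now turn to the minimal vacua. They belong to case (c), with $d_3=2$ and no antifamily. Eq. (3.1) gives $(x|u_I)=0$ for all $I$, so $Y_1$ and $Y_2$ are non-empty. The set $Y_3$ is non-empty exactly when $(x|G_3)=0$. Writing $F_i$ for $(\mathbf4,\mathbf2,\mathbf1)$ and $\bar F_i$ for $(\bar{\mathbf4},\mathbf1,\mathbf2)$, the spectrum is:

| plane | spinorials | vectorials |
|---|---|---|
| 1 | $F_1,\bar F_1$ | $h_1,D_1$ |
| 2 | $\bar F_2$ and one $(\mathbf4,\mathbf1,\mathbf2)$ | two bidoublets, or two sextets |
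| 3 | $F_3,\bar F_3,F_4,\bar F_4$ | none, or two bidoublets and two sextets |

The two members of each family differ by the shift $u_2$. The table proves the list $(n_h,n_6)=(1,3),(3,1),(3,5),(5,3)$ found numerically in [1].

Since $N_1=\langle u_2\rangle$ and $L_1$ has no non-zero element of type zero, $R=\langle u_2\rangle$. For each $K$, the system (2.1) therefore has either no solution or two solutions, $f$ and $f+u_2$. Let $s_K=0$ or $1$ accordingly. The shift $u_2$ fixes the states of plane 2. In planes 1 and 3 it exchanges $F\leftrightarrow\bar F$ and $h\leftrightarrow D$. The $(\mathbf4,\mathbf1,\mathbf2)$ has no partner of its own chirality in those planes.

After relabelling fields within each plane and absorbing phases, the twisted Yukawa superpotential is therefore

$$W=\lambda\left[s_1\bar F_2(F_3h_1+\bar F_3D_1)+s_2W_2+s_3\bar F_2(F_1h_3+\bar F_1D_3)\right],\tag{3.9}$$

where, according to the content of plane 2,

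$$W_2=h_2(F_1\bar F_j+F_j\bar F_1)\qquad\text{or}\qquad W_2=D_2(F_1F_j+\bar F_1\bar F_j),\qquad j\in\{3,4\}.$$

The index $j$ matters only when $s_1=s_2=1$, so there are five choices of $(s_1,s_2,j)$. Plane 3 allows three choices: no vectorials, vectorials with $s_3=0$, or $s_3=1$. With the two forms of $W_2$, this gives 30 candidate *Yukawa patterns*.

The two candidates with $s_1=s_2=s_3=1$ and $j=3$ are excluded. Each family in them enters two couplings, as does $\bar F_2$. The three solutions then agree modulo $u_2$, so a single $f$ solves (2.1) for all three values of $K$. Comparing the systems gives $x\perp E+Z$. This is the condition for gauge enhancement from the sector $x$ [4].

We now construct the other 28. For $p,q,r,t,\kappa\in\mathbb F_2$, choose

$$
\begin{gathered}
(e_1|e_2)=(e_5|e_6)=(e_2|e_3)=(e_2|e_4)=1,\qquad(e_3|e_4)=t,\qquad(z_1|z_2)=\kappa,\\
(z_1|e_i)=(0,1,0,0,0,1),\quad(z_2|e_i)=(1,p,r,r,1,q),\quad(\alpha|e_i)=(1,0,1,0,1,0),\\
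b_1\perp E_1+Z,\qquad b_3\perp E_3+Z,\qquad(b_2|e_3)=(b_2|e_4)=1+r .
\end{gathered}\tag{3.10}
$$

All other $(e_i|e_j)$ with $i\ne j$ are zero. Eq. (1.3) gives

$$(x|e_i)=(0,\ p,\ 1+t+r,\ 1+t+r,\ 0,\ q),\qquad(x|z_1)=1+\kappa,\qquad(x|z_2)=1+p+q+\kappa .$$

One reads off $u_1=e_1$, $u_2=e_3+e_4$, $u_3=e_5$ and $G_3=E_3$, together with

$$X_1=\langle u_2\rangle,\qquad N_2=\langle e_1+e_5\rangle,\qquad X_3=\langle u_2,\ e_3+re_1\rangle .$$

Each $u_I$ has $\mu_I(u_I)=(x|u_I)=0$ and $a(u_I)=1$. Hence (3.1) and (3.2) hold, and the types are those of case (c).

Since $(b_2+x|e_3)=(b_2+x|e_4)=t$, eq. (2.3) shows that all three families have the same chirality. We use $(b_1|b_2)$ to make them families rather than antifamilies, and $(b_2|\alpha)$ to make the pair in plane 2 right-handed. The phase $(x|\alpha)$ is still free, through $c\left[{\alpha\atop\mathbb 1}\right]$. It selects bidoublets or sextets in plane 2.

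The three systems (2.1) are solved as follows.

- For $K=2$, the spinorial equations force $f_1=f_3=0$ and $f_2\in\langle u_2\rangle$. The vectorial equation is $t=0$. Thus $s_2=1+t$, and the coupling involves the plane 3 family at the origin.
- For $K=1$, the vectorial equation is $(f_2|e_2)=p$, which selects the family at the origin exactly when $p=0$. Then $f_1\in\langle e_1\rangle$, and the $E_2$ equations require $r=1$. The $Z$ equations fix $f_3$. Thus $s_1=r$.
- For $K=3$, vectorials exist exactly when $q=0$. Here $f_3=0$. The coefficient of $e_2$ in $f_1$ must equal $1+r$ by the $E_2$ equations, and $1+\kappa$ by the $z_1$ equation. The $z_2$ equation fixes the coefficient of $e_1$. Thus $s_3=1$ exactly when $q=0$ and $\kappa=r$.

All candidates therefore occur. It remains to check the ten non-zero sectors $w\in\langle x,z_1,z_2,\alpha\rangle$ that can contain massless states.

The sectors $z_1,z_2,\alpha,\alpha+z_1$ allow one right-moving oscillator, and so require $(w|e_i)=1$ for at most one $i$. Each has at least two such entries in (3.10). The sectors $z_1+z_2$, $\alpha+z_2$, $\alpha+z_1+z_2$, $x+\alpha$ and $x+\alpha+z_1$ require $w\perp E$, which fails on $u_1$ or $u_2$.

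The sector $x$ requires $x\perp E+Z$. We avoid this by taking $p=1$, which is allowed unless the pattern has $s_1=s_2=1$ and $j=3$. In that case $x\perp E+Z$ holds only for $q=0$ and $\kappa=1$, which gives the excluded patterns. Our 28 examples thus have neither gauge enhancement nor massless fractional charges.

Hence **the minimal exophobic vacua realise exactly 28 Yukawa patterns.** For generic bidoublet expectation values, eq. (3.9) gives the following ranks of the $3\times4$ matrix coupling $F_i$ to $\bar F_j$.

| $(n_h,n_6)$ | patterns | rank 0 | rank 1 | rank 2 | rank 3 |
|---|---|---|---|---|---|
| $(1,3)$ | 5 | 2 | 3 | 0 | 0 |
| $(3,1)$ | 5 | 1 | 1 | 2 | 1 |
| $(3,5)$ | 9 | 2 | 7 | 0 | 0 |
| $(5,3)$ | 9 | 1 | 3 | 3 | 2 |

There are 22 patterns with a top coupling, and 14 of them have rank one. Every category contains several patterns with a top coupling, so vacua of the same category do differ in their interactions.

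As a check, the model of [5] has three bidoublets, one twisted sextet and the single mass term $\bar F_{2R}F_{3L}h_1$. It realises $(s_1,s_2,s_3)=(1,0,0)$. The term with two heavy families, reported in [5] for an earlier model, has the form of $W_2$.

## 4 Conclusions

We have replaced the test for one top quark mass term by a description of all twisted spinorial–spinorial–vectorial couplings in the symmetric $Z_2\times Z_2$ class. They are the solutions of (2.1), with no further chirality or $U(1)$ conditions. This determines how many generations each bidoublet makes heavy. It also shows that between about 1.25% and 4.7% of PS configurations contain a top coupling.

For exophobic three-generation vacua, the same equations yield the bounds (3.8) and a derivation of the four minimal spectra previously found by computer. They also give the complete list of 28 minimal Yukawa patterns, with explicit phases for each. This answers, for the observable Yukawa sector, the question raised in [1].

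Our results concern the cubic superpotential before PS breaking. We have not classified hidden-sector states or singlet couplings, so one pattern may contain several inequivalent string vacua. Nor have we shown that every pair $(k_L,k_R)$ allowed by (3.8) occurs. The 14 patterns of rank one are natural starting points for studying flat directions and the masses of the lighter generations.
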